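\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,braket}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}

\newenvironment{reminder}[1]{\bigskip\noindent{\bf Reminder of #1. }\em}{\smallskip}

\newcommand{\eps}{\varepsilon}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\countOV}{\textsf{\#OV}}
\newcommand{\countkOV}{\textsf{\#$k$-OV}}
\newcommand{\NOR}{\textsf{NOR}}
\newcommand{\DISJ}{\textsc{Set-Disjointness}}

\title{Deterministic Approximate Counting from Sums over Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Wang [ITCS 2019] proved that a cheap quantum communication protocol for a function $f$ yields a fast deterministic algorithm that approximately counts the accepting tuples of $f$ in a product set. Their leading application counts orthogonal pairs among $n$ vectors in $\{0,1\}^d$, up to additive error $\eps n^2$, in time $n\cdot 2^{O(\sqrt d)}$. We give short, self-contained proofs of both results. Each proof expands a product of sparse matrices as a sum over walks.

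\begin{itemize}
\item \textbf{The General Theorem.} The acceptance probability of a protocol is a single entry of a product of block matrices. Multiplying out gives the algorithm, for any number of players. The inductive Yao--Kremer normal form and the Gram matrix computation that follows it are not needed.

\item \textbf{Orthogonal Vectors.} We replace the Aaronson--Ambainis protocol for \DISJ, which is the hard ingredient of this application, by one Cauchy--Schwarz inequality on a weighted binary tree. This proof uses no quantum computation. For $k$ sets it also improves the running time from $n\cdot 2^{O(k\sqrt d)}$ to $kn\cdot 2^{O(\sqrt d)}$.
\end{itemize}
\end{abstract}

\section{Introduction}

Random sampling quickly estimates the fraction of tuples in $X_1\times\dots\times X_k$ that satisfy a predicate $f$. A deterministic algorithm must exploit some structure of $f$, and low rank is one such structure. If $f$ is pointwise close to a short sum of products of functions of one argument each, then the sets $X_i$ can be summed over separately.

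Chen and Wang~\cite{CW19} obtained such approximations from quantum communication protocols. Their route has three stages: (1) find a protocol for $f$; (2) bring its final state into a normal form, by induction on the turns; (3) expand the squared norm of the accepting part of that state in terms of the players' Gram matrices. Stages (2) and (3) prove their general theorem. For orthogonal vectors, stage (1) is supplied by the spatial search algorithm of Aaronson and Ambainis~\cite{AA05}.

In this paper, one matrix expansion replaces stages (2) and (3). For orthogonal vectors we dispense with all three stages.

\subsection{Counting from Quantum Protocols}

We first state the main theorem of~\cite{CW19}. The model, which is theirs, is recalled in Section~\ref{sec:model}.

\begin{theorem}[{\cite[Theorem 3.3]{CW19}}]\label{thm:main}
Suppose $f:\cX_1\times\dots\times\cX_k\to\{0,1\}$ is computed with error $\eps$ by a constructible $k$-party quantum protocol that has communication $C$, and in which player $i$ uses space $S_i$. Given $X_1\subseteq\cX_1,\dots,X_k\subseteq\cX_k$, one can deterministically find a number $E$ with
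\[
\Bigl|\,E-\sum_{x\in X_1\times\dots\times X_k} f(x)\Bigr|\le \eps\prod_{i=1}^k|X_i|
\]
in time $\sum_{i}|X_i|\cdot 2^{O(C+S_i)}$.\footnote{The exponent is printed as $C+S_i$ in~\cite[Theorem 3.3]{CW19}. The $O(\cdot)$ is that of their Corollary 3.2, from which the bound is derived.}
\end{theorem}

When every $S_i$ is $O(C)$, the time is $\sum_i|X_i|\cdot 2^{O(C)}$. This is the informal version stated in~\cite[Theorems 1.1 and 1.2]{CW19}. Their additive sketches and their bound on approximate tensor rank also follow from our proof (Remark~\ref{rem:sketch}).

\paragraph*{Comparison with~\cite{CW19}.}
The earlier proof, like the standard two-party argument~\cite{Yao93,Kre95,BdW01} (see also~\cite[Appendix C.1]{BCMW10}), describes a \emph{state}. It carries amplitudes and unit vectors for every player and every history through an induction. It then pairs up histories and forms inner products, discarding the pairs that leave the channel in different states. We describe only the one \emph{number} that is needed, the acceptance probability. The resulting decomposition is essentially the same, but it is now an instance of the rule for multiplying block matrices.

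\subsection{Counting Orthogonal Vectors without a Protocol}

An instance of $\countkOV_{n,d}$ consists of $k$ sets of $n$ vectors in $\{0,1\}^d$. We must count the tuples, with one vector from each set, whose coordinatewise product is zero. The case $k=2$ is \countOV.

\begin{theorem}\label{thm:ov}
For all $k,n,d\ge1$ and $0<\eps<1$, the answer to $\countkOV_{n,d}$ can be estimated deterministically within $\eps n^k$ in time $kn\cdot 2^{O(\sqrt d\log(2/\eps))}$.
\end{theorem}

This contains~\cite[Theorems 1.3 and 1.4]{CW19}, which give time $n\cdot2^{O(k\sqrt d)}$ for constant $\eps$. In particular, for constant $k$ and $\eps$ the time is $n^{1+o(1)}$ whenever $d=o(\log^2 n)$. We deduce Theorem~\ref{thm:ov} from an explicit sparse polynomial. Let $\NOR(z)$ be $1$ if $z=0$ and $0$ otherwise, and write $z_S=\prod_{v\in S}z_v$.

\begin{theorem}\label{thm:poly}
For $d\ge1$ and $0<\eps<1$, one can deterministically list, in time $2^{O(\sqrt d\log(2/\eps))}$, the terms $c\cdot z_S$ of a polynomial $P$ with rational coefficients such that $|P(z)-\NOR(z)|\le\eps$ on $\{0,1\}^d$.
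\end{theorem}

\paragraph*{Comparison with the Polynomial Method.}
The usual approximation of $\NOR$ applies a Chebyshev polynomial of degree $O(\sqrt d)$ to the number $z_1+\dots+z_d$~\cite{NS94}. Each factor offers $d$ variables to choose from, so there are $d^{O(\sqrt d)}$ monomials. This is why the polynomial method algorithm in~\cite[Appendix B]{CW19} is slower than the one obtained from a quantum protocol. We apply the Chebyshev polynomial to a sparse \emph{matrix} instead. The degree is still $O(\sqrt d)$, but each factor now offers only five choices.

\subsection{Related Works}

\subsubsection{Sums over Paths}
The ingredients of Section~\ref{sec:main} are standard in quantum computing. Path sums for amplitudes are used in~\cite{BV97,ADH97}. Running a protocol forward and then backward appears in~\cite{CDNT98}. Summing only over the interactions between the parts of a circuit is the idea behind Schr\"odinger--Feynman simulation~\cite{MFIB18}. The rank bound itself is due to Yao and Kremer~\cite{Yao93,Kre95}, and its use for approximate rank to Buhrman and de Wolf~\cite{BdW01}.

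\subsubsection{Disjointness and Sparse Polynomials}
The quantum communication cost of \DISJ\ was bounded by $O(\sqrt d\log d)$ in~\cite{BCW98}, by $\sqrt d\cdot2^{O(\log^*d)}$ in~\cite{HdW02}, and by $O(\sqrt d)$ in~\cite{AA05}. The last protocol uses recursive amplitude amplification on a grid, with a further argument for multiple intersections. We borrow from it the idea that moving locally in a graph avoids paying $\log d$ for each index.

Adding the marked vertices to a graph Laplacian, as we do, follows Childs and Goldstone~\cite{CG04}. The underlying square-root speedup is that of Szegedy~\cite{Sze04} and, for electrical networks, Belovs~\cite{Bel13}. Our eigenvalue estimate is a path argument in the style of Diaconis and Stroock~\cite{DS91}. We have not seen these ideas used to construct a sparse polynomial.

For error $1/3$, every approximation of $\NOR$ needs $2^{\Omega(\sqrt d)}$ monomials~\cite{BdW01}, so Theorem~\ref{thm:poly} is tight; see~\cite{CDL25} for recent work on approximate sparsity. We do not claim that the existence of such a sparse polynomial is new. It follows by sampling monomials of the usual approximation at random, as in~\cite{BS92,Gro97}. A deterministic algorithm, however, needs a deterministic construction.

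\subsubsection{The Other Results of Chen and Wang}
The applications in~\cite{CW19} to sparse vectors and to $\textsf{Formula}\circ\textsf{SYM}$ circuits follow from Theorem~\ref{thm:main} and known quantum algorithms, exactly as there. Their results on Arthur--Merlin protocols are independent of Theorem~\ref{thm:main}, and we do not treat them.

\section{Preliminaries}

Logarithms are to base $2$. Time is measured in arithmetic operations. In Section~\ref{sec:main} these act on the entries of the protocol's matrices, as in~\cite{CW19}. In Section~\ref{sec:ov} they act on short rationals. We assume that the sets $X_i$ are nonempty, since otherwise the count is $0$.

\subsection{Sums of Products}

Suppose that $g(x_1,\dots,x_k)=\sum_{s\in\cW}\prod_{i=1}^k a_{i,s}(x_i)$ for a finite set $\cW$. By distributivity,
\begin{equation}\label{eq:sum}
\sum_{x\in X_1\times\dots\times X_k}g(x)=\sum_{s\in\cW}\ \prod_{i=1}^k\Bigl(\sum_{x_i\in X_i}a_{i,s}(x_i)\Bigr).
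\end{equation}
If $|g-f|\le\eps$ everywhere, this number is within $\eps\prod_i|X_i|$ of $\sum_x f(x)$. Both of our algorithms output the right side of~\eqref{eq:sum}.

\subsection{The Communication Model}\label{sec:model}

\begin{definition}
In a \emph{$k$-party quantum protocol}, player $i$ has an input $x_i$ and a private workspace $H_i$, and the players share a channel of $m$ qubits. Every register starts in the state $\ket0$. In turn $t=1,\dots,r$, player $p_t$ applies a unitary $U_t=U_t(x_{p_t})$ to her workspace and to a set $Q_t$ of channel qubits. The schedule $(p_t,Q_t)_t$ is fixed in advance. The output is obtained by measuring the first channel qubit. The protocol has \emph{error} $\eps$ if, on every input $x$, the output equals $f(x)$ with probability at least $1-\eps$.

The \emph{communication} is $C=\sum_t|Q_t|$, and the \emph{space} of player $i$ is $S_i=m+\log\dim H_i$. The protocol is \emph{constructible} if each matrix $U_t(x_{p_t})$ can be computed deterministically in time polynomial in its size.
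\end{definition}

As usual, a purely local step is regarded as part of the same player's next turn. If she has no later turn, it cannot affect the output and is dropped. Thus every $Q_t$ is nonempty and $r\le C$.

\subsection{Chebyshev Polynomials}

The Chebyshev polynomial $T_D$ has degree $D$ and integer coefficients, given by $T_0=1$, $T_1=y$ and $T_{j+1}=2yT_j-T_{j-1}$. It satisfies $|T_D(y)|\le1$ on $[-1,1]$. For $y\ge1$,
\[
T_D(y)=\tfrac12\bigl(y+\sqrt{y^2-1}\bigr)^D+\tfrac12\bigl(y-\sqrt{y^2-1}\bigr)^D .
\]

\begin{lemma}\label{lem:cheb}
Let $d\ge1$, $0<\eps<1$, $D=\lceil 8\sqrt d\log(2/\eps)\rceil$ and $\delta=1/(128d)$. Then
\[
q(\lambda)=\frac{T_D(1+\delta-\lambda/4)}{T_D(1+\delta)}
\]
satisfies $q(0)=1$, and $|q(\lambda)|\le\eps$ for $1/(32d)\le\lambda\le7$.
\end{lemma}

\begin{proof}
For such $\lambda$, the argument in the numerator lies in $[-1,1]$. Since $\sqrt{2\delta}=1/(8\sqrt d)$ and $1+a\ge2^a$ on $[0,1]$, the denominator is at least
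$\frac12(1+\sqrt{2\delta})^D\ge\frac12\,2^{D/(8\sqrt d)}\ge1/\eps$.
\end{proof}

\section{Approximate Counting from Walks of the Channel}\label{sec:main}

This section proves the general theorem.

\begin{reminder}{Theorem~\ref{thm:main}}
Given a constructible protocol for $f$ with error $\eps$, communication $C$ and spaces $S_i$, the sum of $f$ over $X_1\times\dots\times X_k$ can be estimated deterministically within $\eps\prod_i|X_i|$ in time $\sum_i|X_i|\cdot2^{O(C+S_i)}$.
\end{reminder}

\begin{proof}
Let $\Pi$ project onto the states whose first channel qubit is $1$. The acceptance probability
\[
g(x)=\bra0\,U_1^\dagger\cdots U_{r-1}^\dagger\,(U_r^\dagger\Pi)\,U_r\cdots U_1\,\ket0
\]
is within $\eps$ of $f(x)$. Call these $2r$ factors $V_{2r},\dots,V_1$, from left to right. Each comes from a turn, and we extend the notation $p_t,Q_t$ to $t\le2r$ accordingly.

View $V_t$ as a block matrix whose rows and columns are indexed by the channel contents $a,b\in\{0,1\}^m$. The block $V_t[a,b]$ acts only on $H_{p_t}$ and depends only on $x_{p_t}$. It vanishes unless $a$ and $b$ agree outside $Q_t$. (The diagonal matrix $\Pi$ merely sets some further blocks to zero.)

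Let $\cW$ be the set of closed walks $s=(s_0,\dots,s_{2r})$ in $\{0,1\}^m$ such that $s_0=s_{2r}=0^m$ and each $s_t$ agrees with $s_{t-1}$ outside $Q_t$. Step $t$ has $2^{|Q_t|}$ choices, so $|\cW|\le4^C$. Block multiplication gives
\begin{equation}\label{eq:walk}
g(x)=\sum_{s\in\cW}\bra0\prod_{t=1}^{2r}V_t[s_t,s_{t-1}]\ket0
=\sum_{s\in\cW}\ \prod_{i=1}^k\ \underbrace{\bra0\prod_{t:\,p_t=i}V_t[s_t,s_{t-1}]\ket0}_{a_{i,s}(x_i)},
\end{equation}
where operators with larger $t$ stand to the left. The second equality holds because different players act on different tensor factors and $\ket0$ is a product state.

To compute $a_{i,s}(x_i)$, we construct and multiply at most $2C$ matrices of dimension at most $2^{S_i}$. Listing $\cW$ and computing all the values $a_{i,s}(x_i)$ for one $x_i$ therefore takes time $2^{O(C+S_i)}$. Now output~\eqref{eq:sum}.
\end{proof}

\begin{remark}[Sketches and real rank]\label{rem:sketch}
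The vector $\bigl(\sum_{x_i\in X_i}a_{i,s}(x_i)\bigr)_{s\in\cW}$ is a sketch of $X_i$. It is additive under multiset union, and $E$ is obtained from the $k$ sketches in $O(k|\cW|)$ operations.

To obtain real vectors, split each factor in~\eqref{eq:walk} into its real and imaginary parts, multiply out, and keep the real terms; their sum is $g$, since $g$ is real. At most $C$ players have a turn, and the others contribute the factor $1$. So $g$ is a sum of at most $8^C$ real products, computable within the same time bound. This recovers~\cite[Theorem 3.1 and Corollary 3.2]{CW19}.
\end{remark}

\section{Approximate Counting from Walks on a Tree}\label{sec:ov}

This section proves Theorems~\ref{thm:poly} and~\ref{thm:ov}. It does not use Section~\ref{sec:main}.

\subsection{A Sparse Matrix That Detects a One}

Arrange $1,\dots,d$ in a binary tree, in which the parent of $v\ge2$ is $v'=\lfloor v/2\rfloor$. Give vertex $v$ the weight $w_v=2^{-\lfloor\log_4v\rfloor}$. The weights are nonincreasing and $v^{-1/2}\le w_v\le2v^{-1/2}$, so
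\begin{equation}\label{eq:weights}
1/w_v\le\sqrt v\qquad\text{and}\qquad\sum_{v=1}^d w_v\le4\sqrt d .
\end{equation}
Give the edge $\{v,v'\}$ the weight $w_{vv'}=w_{v'v}=w_v$. Equip $\mathbb R^d$ with the inner product $\langle h,g\rangle=\sum_vw_vh_vg_v$ and its norm. For $z\in\{0,1\}^d$, define a matrix $M_z$ by
\begin{equation}\label{eq:matrix}
(M_zg)_v=z_vg_v+\sum_{u\text{ adjacent to }v}\frac{w_{uv}}{w_v}\,(g_v-g_u).
\end{equation}
The all-ones vector $\one$ satisfies $M_0\one=0$. A single one in $z$ moves the whole spectrum away from zero.

\begin{lemma}\label{lem:gap}
The matrix $M_z$ is self-adjoint for this inner product. If $z\ne0$, its eigenvalues lie in $[1/(32d),\,7]$.
\end{lemma}

\begin{proof}
Collecting the two terms that belong to each edge gives
\[
\langle h,M_zg\rangle=\sum_v w_vz_vh_vg_v+\sum_{v\ge2}w_v(h_v-h_{v'})(g_v-g_{v'}),
\]
which is symmetric in $h$ and $g$. Put $\Phi=\langle g,M_zg\rangle$. A vertex $v$ meets at most three edges, each of weight at most $w_v$. Hence $(a-b)^2\le2a^2+2b^2$ yields $\Phi\le\|g\|^2+6\|g\|^2$.

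Now suppose that $z_u=1$, and fix any vertex $v$. Let $\{e,e'\}$, for $e\in R$, be the edges of the path from $u$ to $v$. Then $|g_v|\le|g_u|+\sum_{e\in R}|g_e-g_{e'}|$. Every $e\in R$ has the form $\lfloor u/2^j\rfloor$ or $\lfloor v/2^j\rfloor$ with $j\ge0$. By Cauchy--Schwarz and~\eqref{eq:weights},
\begin{align*}
g_v^2&\le\Bigl(\frac1{w_u}+\sum_{e\in R}\frac1{w_e}\Bigr)\Bigl(w_ug_u^2+\sum_{e\in R}w_e(g_e-g_{e'})^2\Bigr)\\
&\le\Bigl(\sqrt d+2\sum_{j\ge0}\sqrt{d/2^j}\Bigr)\Phi=(5+2\sqrt2)\sqrt d\;\Phi\le8\sqrt d\;\Phi .
\end{align*}
Multiplying by $w_v$ and summing over $v$ gives $\|g\|^2\le32d\,\Phi$.
\end{proof}

\begin{remark}
With equal weights, the same computation gives only $\|g\|^2\le O(d\log d)\,\Phi$. Our weights turn the sum along a path into a geometric series, which removes the logarithm.
\end{remark}

\subsection{The Sparse Polynomial}

\begin{reminder}{Theorem~\ref{thm:poly}}
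The terms of a polynomial that approximates $\NOR$ within $\eps$ on $\{0,1\}^d$ can be listed deterministically in time $2^{O(\sqrt d\log(2/\eps))}$.
\end{reminder}

\begin{proof}
Take $D$ and $q$ from Lemma~\ref{lem:cheb}, and set
\[
P(z)=\frac{\langle\one,\,q(M_z)\one\rangle}{\langle\one,\one\rangle}.
\]
Since $M_0\one=0$, we have $P(0)=q(0)=1$. If $z\ne0$, then $q(M_z)$ has operator norm at most $\eps$ by Lemmas~\ref{lem:cheb} and~\ref{lem:gap}, so $|P(z)|\le\eps$.

By~\eqref{eq:matrix}, $(M_zg)_v$ is $z_vg_v$ plus a fixed linear combination of at most four entries of $g$. Applying this $j$ times, and using $z_v^2=z_v$, writes each entry of $M_z^j\one$ as a sum of at most $5^j$ terms $c\cdot z_S$. Summing over the $d$ entries and over $0\le j\le D$ writes $P$ as a sum of at most $d\cdot5^{D+1}$ terms. Each term is computed in $\operatorname{poly}(d,D)$ time by following its walk. Since $d\le2^D$, the total time is $2^{O(D)}$.
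\end{proof}

\subsection{Counting Orthogonal Tuples}

\begin{reminder}{Theorem~\ref{thm:ov}}
The answer to $\countkOV_{n,d}$ can be estimated deterministically within $\eps n^k$ in time $kn\cdot2^{O(\sqrt d\log(2/\eps))}$.
\end{reminder}

\begin{proof}
Let $z$ be the coordinatewise product of $x_1,\dots,x_k$. The tuple is to be counted exactly when $\NOR(z)=1$, and $z_S=\prod_i(x_i)_S$. So, by~\eqref{eq:sum}, it suffices to output
\[
E=\sum_{\text{terms }c\cdot z_S\text{ of }P}c\,\prod_{i=1}^k\bigl|\{x\in X_i:\ x_S=1\}\bigr| .
\]
There are $2^{O(D)}$ terms, and each takes $O(knd)$ operations.
\end{proof}

No rounding is involved. The entries of $M_z$ are half-integers of absolute value at most $4$, and the whole computation can be done with rationals of $O(k\log n+D\log(2d))$ bits.

\section*{Open Problems and Future Directions}

We leave two questions.

\begin{itemize}
\item Suppose the vectors have length $\ell$ but contain at most $d$ ones each. Can a construction like that of Section~\ref{sec:ov} approximate \countOV\ deterministically in time $n\cdot2^{O(\sqrt d)}\cdot\operatorname{polylog}(n\ell)$?
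\item The algorithm that~\cite{CW19} derives from an Arthur--Merlin protocol relies on fast rectangular matrix multiplication. Can that ingredient also be replaced by an elementary one?
\end{itemize}

\end{document}
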